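# A SHORT PROOF OF THE LIMIT THEORY FOR EXACT LOCAL WHITTLE ESTIMATION

Claude

*Autonomous unpublished manuscript*

Shimotsu and Phillips proved that the exact local Whittle estimator of the memory parameter is consistent and has a $N(0,\frac14)$ limit distribution, provided that the search interval has width at most $\frac92$. A short, self-contained proof of both results is given. It rests on an integral formula for the discrete Fourier transform of a truncated fractional difference and on one orthogonal projection. The proof applies to an interval of any finite width and needs no differentiability of the spectrum.

*AMS subject classification.* 62M10.
*Key words and phrases.* Beta integral, fractional difference, local Whittle estimator, martingale, orthogonal projection.

## 1. Introduction

The local Whittle estimator [11, 14] of the memory parameter $d$ is inconsistent when the true value $d_0$ exceeds one [13]. Shimotsu and Phillips [16] repaired this by fractionally differencing the data at each trial value of $d$. They showed that the resulting exact local Whittle (ELW) estimator is consistent and asymptotically normal for every $d_0$. Later work adapted the method to unknown means and trends [15] and to several spectral poles [2].

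The argument in [16], the only proof of these two theorems known to us, is long. It uses ten technical lemmas and further estimates from [13, 14]. For consistency, the range of $d-d_0$ is cut into ten pieces. Each unit step away from the origin adds an end-point term to the discrete Fourier transform (d.f.t.), and the analysis of these terms stops at $|d-d_0|=\frac92$. The resulting restriction on the search interval is still reported in the recent review [4], although none is needed in parametric estimation [10]. For normality, [16] needs a preliminary rate of convergence and separate expansions of the first two derivatives of the d.f.t.

The present proof replaces this work with two observations.

1. The end-point terms need not be estimated. However large they are, they lie in a nonrandom subspace of fixed dimension. Projecting that subspace away can only reduce the objective function, and it removes only $O(1)$ of the $m$ degrees of freedom. All values of $d$ are thus treated at once.
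2. For $|d-d_0|<1$, the truncation error in the d.f.t. is a single integral whose random factor depends on neither $d$ nor the frequency. One bound on this factor controls the error and its derivatives uniformly in $d$.

The only substantial results quoted are the martingale central limit theorem and Burkholder's inequality.

Several ingredients have earlier sources. The integral formula resums the remainder in the exact d.f.t. representation of Phillips [12]. It uses the beta integral, which also underlies Balakrishnan's fractional powers [3] and Granger's aggregation argument [8]. The end-point identity (9) appears in [12, 16] and is the basis of the extended d.f.t. of [1]. We take normalization by the geometric mean frequency from [14], and the device of discarding the lowest frequencies from [16]. Lemmas 4.3 and 4.4 concern only the short-memory input. They are versions of results in [5, 6, 14] and are proved here for completeness.

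## 2. Exact local Whittle estimation

Let $\pi_k(\theta)$ be the coefficient of $z^k$ in $(1-z)^\theta$. For a sequence $y_1,y_2,\ldots$ put

$$\Delta^\theta y_t=\sum_{k=0}^{t-1}\pi_k(\theta)y_{t-k}. \tag{1}$$

Multiplying power series shows that $\Delta^\theta\Delta^{\theta'}=\Delta^{\theta+\theta'}$. As in [16], the initial value is known to be zero and the observations are

$$X_t=\Delta^{-d_0}u_t,\qquad t=1,\ldots,n, \tag{2}$$

where $u_t$ is a real, centered, covariance stationary process with spectral density $f_u$.

### 2.1. The estimator

Write $\lambda_j=2\pi j/n$ and $w_y(\lambda)=(2\pi n)^{-1/2}\sum_{t=1}^n y_te^{it\lambda}$. Given a bandwidth $m$ and real numbers $\Delta_1<\Delta_2$, the ELW estimator $\widehat d$ minimizes

$$R(d)=\log\Big(\frac1m\sum_{j=1}^m|w_{\Delta^dX}(\lambda_j)|^2\Big)-\frac{2d}{m}\sum_{j=1}^m\log\lambda_j \tag{3}$$

over $[\Delta_1,\Delta_2]$.

### 2.2. Consistency

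ASSUMPTION 1. $f_u(\lambda)\to G_0\in(0,\infty)$ as $\lambda\to0$.

ASSUMPTION 2. $u_t=\sum_{k\ge0}c_k\varepsilon_{t-k}$ with $\sum c_k^2<\infty$. The $\varepsilon_t^2$ are uniformly integrable and, with $F_t=\sigma(\varepsilon_s:s\le t)$,

$$E(\varepsilon_t\mid F_{t-1})=0,\qquad E(\varepsilon_t^2\mid F_{t-1})=1\quad\text{a.s.}$$

ASSUMPTION 3. $1/m+m/n\to0$.

**THEOREM 2.1.** *In model (2), let $d_0\in[\Delta_1,\Delta_2]$. Under Assumptions 1–3, $\widehat d\xrightarrow{p}d_0$.*

### 2.3. Asymptotic normality

ASSUMPTION 1′. $f_u(\lambda)=G_0+O(|\lambda|^\beta)$ as $\lambda\to0$, for some $G_0\in(0,\infty)$ and $\beta\in(0,2]$.

ASSUMPTION 2′. In addition to Assumption 2, $E(\varepsilon_t^4\mid F_{t-1})\le\mu_4$ a.s. for a finite constant $\mu_4$.

ASSUMPTION 3′. $1/m+m^{1+2\beta}/n^{2\beta}\to0$.

These imply Assumptions 1–3. Since $\beta\le2$, they also give $m^5/n^4\to0$.

**THEOREM 2.2.** *In model (2), let $d_0\in(\Delta_1,\Delta_2)$. Under Assumptions 1′–3′,*

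$$m^{1/2}(\widehat d-d_0)\xrightarrow{d}N(0,\tfrac14).$$

REMARK 1. These results contain Theorems 2.1 and 2.2 of [16]. The tail domination in Assumption 3 of [16] implies uniform integrability of $\varepsilon_t^2$, and every other condition above is assumed there in the same or a stronger form. We do not need the bound $\Delta_2-\Delta_1\le\frac92$, the differentiability conditions, the constant conditional third moment or the logarithmic restrictions on $m$.

## 3. Proofs

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Z\|_2=(E|Z|^2)^{1/2}$. The constant $C$ may change from line to line but does not depend on $n$, $j$ or $\theta$. We take $n\ge4m$ and use principal branches of complex powers. Put

$$z_j=e^{i\lambda_j},\qquad a_j=1-z_j,\qquad w_j(\theta)=w_{\Delta^\theta u}(\lambda_j),\qquad w_j=w_j(0).$$

Since $\operatorname{Re}a_j>0$ and $|a_j|=2\sin(\lambda_j/2)$,

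$$|a_j|\ge j/n,\qquad |s+a_j|\ge\max(s,|a_j|)\qquad(s\ge0,\ 1\le j\le m). \tag{4}$$

Let $\ell$ be the geometric mean of $\lambda_1,\ldots,\lambda_m$. Since $\Delta^{d_0+\theta}X=\Delta^\theta u$, we have $e^{R(d_0+\theta)}=\ell^{-2d_0}H(\theta)$, where

$$H(\theta)=\frac1m\sum_{j=1}^m|\ell^{-\theta}w_j(\theta)|^2. \tag{5}$$

Thus $\widehat\theta=\widehat d-d_0$ minimizes $H$ on $[\Delta_1-d_0,\Delta_2-d_0]$.

Set $\nu_j=\log(\lambda_j/\ell)$ and $\gamma_j=\log(|a_j|/\ell)$, so that $\sum_1^m\nu_j=0$. Stirling's formula and the expansion of the sine give, uniformly in $j\le m$,

$$\nu_j=\log(ej/m)+o(1),\qquad \gamma_j=\nu_j+O(\lambda_m^2). \tag{6}$$

In particular, both are $O(\log m)$. Comparison with integrals, using $\int_0^1(1+\log\tau)^2d\tau=1$, gives

$$\frac1m\sum_{j=1}^m\nu_j^2\to1,\qquad \frac1m\sum_{j=1}^m\gamma_j^2\to1,\qquad \frac1m\sum_{j=1}^m e^{3|\gamma_j|/4}=O(1). \tag{7}$$

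Both proofs use the representation established in Lemma 4.2,

$$w_j(\theta)=a_j^\theta\{w_j+r_j(\theta)\},\qquad\theta\in\Theta=[-\tfrac23,\tfrac13]. \tag{8}$$

Here $r_j(0)=0$, and $r_j$ and its first three derivatives are bounded on $\Theta$ by a random variable $\rho_j$ with $\|\rho_j\|_2\le Cj^{-1/4}$.

### 3.1. Proof of consistency

Fix an integer $K\ge\Delta_2-\Delta_1$ and a number $\kappa\in(0,1)$. Vectors in this subsection are indexed by $J=\{j:\kappa m\le j\le m\}$. By (6), the complex numbers $\log(a_j/\ell)$, $j\in J$, are bounded uniformly in $n$.

Let $V\subset\mathbb C^J$ be the span of the $2K$ nonrandom vectors

$$(z_ja_j^k)_{j\in J},\qquad -K\le k<K,$$

and let $P$ be the orthogonal projection onto $V^\perp$. Summation by parts gives, for every real $\theta$,

$$w_j(\theta+1)=a_jw_j(\theta)+z_j(2\pi n)^{-1/2}\Delta^\theta u_n. \tag{9}$$

Write $\theta\in[-K,K]$ as $q+\vartheta$, with $\vartheta\in\Theta$ and $q$ an integer, $|q|\le K$. Apply (9) $|q|$ times, forwards if $q>0$ and backwards if $q<0$. This shows that the vector with coordinates $w_j(\theta)-a_j^qw_j(\vartheta)$ lies in $V$. Hence, by (8),

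$$\big(\ell^{-\theta}w_j(\theta)\big)_{j\in J}\equiv x(\theta)+\big((a_j/\ell)^\theta r_j(\vartheta)\big)_{j\in J}\pmod V,$$

where $x(\theta)=((a_j/\ell)^\theta w_j)_{j\in J}$. Neither deleting coordinates nor applying $P$ increases the norm. Therefore

$$H(\theta)^{1/2}\ge m^{-1/2}\|Px(\theta)\|-C\Big(\frac1m\sum_{j=1}^m\rho_j^2\Big)^{1/2},\qquad|\theta|\le K. \tag{10}$$

The last term does not depend on $\theta$ and is $O_p(m^{-1/4})$.

For fixed $\theta$, Lemma 4.4(a) and (6) give

$$\frac1m\|x(\theta)\|^2=\frac1m\sum_{j\in J}e^{2\theta\gamma_j}|w_j|^2\xrightarrow{p}G_0h(\theta),\qquad h(\theta)=\int_\kappa^1(e\tau)^{2\theta}d\tau .$$

By Lemma 4.1(a), the inner product of $x(\theta)$ with any nonrandom unit vector has second moment at most $C$. Summing over an orthonormal basis of $V$ gives $E\|x(\theta)-Px(\theta)\|^2\le2KC$. Consequently,

$$m^{-1/2}\|Px(\theta)\|\xrightarrow{p}\{G_0h(\theta)\}^{1/2}.$$

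The left side is Lipschitz on $[-K,K]$ with constant $CH(0)^{1/2}$, and $H(0)\xrightarrow{p}G_0$ by Lemma 4.4(a). Approximation on a finite grid shows that the convergence is uniform. Thus (10) yields

$$H(\theta)^{1/2}\ge\{G_0h(\theta)\}^{1/2}-o_p(1)\qquad\text{uniformly in }|\theta|\le K. \tag{11}$$

Now let $0<\delta<\frac12$. As $\kappa\downarrow0$, $h(\pm\delta)$ tends to $e^{\pm2\delta}/(1\pm2\delta)>1$. Choose $\kappa$ so that $h_*=\min\{h(\delta),h(-\delta)\}>1$. The function $h$ is convex and $h(0)<1$, so $h(\theta)\ge h_*$ whenever $|\theta|\ge\delta$. By (11) and $H(0)\xrightarrow{p}G_0$,

$$\Pr(|\widehat\theta|\ge\delta)\le\Pr\Big(\inf_{\delta\le|\theta|\le K}H(\theta)\le H(0)\Big)\to0.\qquad\square$$

### 3.2. Proof of asymptotic normality

By Theorem 2.1, with probability tending to one $\widehat\theta$ is an interior minimizer and $|\widehat\theta|\le\frac14$. In that case

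$$0=H'(0)+H''(\bar\theta)\,\widehat\theta\qquad\text{for some }|\bar\theta|\le|\widehat\theta|. \tag{12}$$

For $|\theta|\le\frac14$, (8) gives

$$H(\theta)=\frac1m\sum_{j=1}^me^{2\theta\gamma_j}g_j(\theta),\qquad g_j(\theta)=|w_j+r_j(\theta)|^2 .$$

Here $g_j\le(|w_j|+\rho_j)^2$, which has bounded mean by Lemma 4.1(a). The first three derivatives of $g_j$ are bounded by $C(|w_j|\rho_j+\rho_j^2)$, whose mean is $O(j^{-1/4})$. Hence, by (7) and Lemma 4.4(a),

$$H''(0)=\frac4m\sum_{j=1}^m\gamma_j^2|w_j|^2+O_p(m^{-1/4}\log m)\xrightarrow{p}4G_0,$$

$$E\sup_{|\theta|\le1/4}|H'''(\theta)|\le\frac Cm\sum_{j=1}^m(1+|\gamma_j|)^3e^{|\gamma_j|/2}=O(1).$$

Since $\widehat\theta=o_p(1)$, it follows that $H''(\bar\theta)\xrightarrow{p}4G_0$.

The score is

$$m^{1/2}H'(0)=\frac2{\sqrt m}\sum_{j=1}^m\gamma_j|w_j|^2+\frac2{\sqrt m}\operatorname{Re}\sum_{j=1}^m\overline{w_j}\,r_j'(0). \tag{13}$$

Replacing $\gamma_j$ by $\nu_j$ changes the first term by $O_p(m^{1/2}\lambda_m^2)=o_p(1)$. By Lemma 4.4(b), this term therefore converges in distribution to $N(0,4G_0^2)$.

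For the second term, Lemma 4.2 gives

$$r_j'(0)=z_j\int_0^\infty\frac{\xi(s)}{s+a_j}\,ds,\qquad\|\xi(s)\|_2\le C(1+ns)^{-1/2},$$

where $\xi$ does not depend on $j$. We sum over $j$ inside the integral, and then apply the Cauchy–Schwarz inequality and Lemma 4.1(a):

$$
\begin{aligned}
E\Big|\sum_{j=1}^m\overline{w_j}\,r_j'(0)\Big|
&\le\int_0^\infty\|\xi(s)\|_2\,\Big\|\sum_{j=1}^m\frac{z_j\overline{w_j}}{s+a_j}\Big\|_2ds\\
&\le C\int_0^\infty(1+ns)^{-1/2}\Big(\sum_{j=1}^m|s+a_j|^{-2}\Big)^{1/2}ds .
\end{aligned}
$$

By (4), $n|s+a_j|\ge\max(ns,j)\ge\frac12(1+ns)^{3/4}j^{1/4}$. The last expression is therefore at most

$$Cm^{1/4}\int_0^\infty n(1+ns)^{-5/4}ds=O(m^{1/4}).$$

So the second term of (13) is $O_p(m^{-1/4})$. By (12), $m^{1/2}\widehat\theta$ has a centered normal limit with variance $4G_0^2/(4G_0)^2=\frac14$. $\square$

## 4. Technical lemmas

Assumptions 1–3 are in force throughout this section. Only Lemma 4.2 involves fractional differencing.

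**LEMMA 4.1.** (a) *Put $w_{-j}=\overline{w_j}$. Uniformly in nonrandom complex $b_j$, with sums over $1\le|j|\le m$,*

$$E\Big|\sum b_jw_j\Big|^2=(G_0+o(1))\sum|b_j|^2 .$$

(b) *$E(u_{t+1}+\cdots+u_{t+k})^2\le Ck$ for all $t$ and all $k\ge1$.*

(c) *Under Assumption 1′, $E|w_j|^2=G_0+O(\lambda_m^\beta+m^{-1})$ uniformly in $1\le j\le m$.*

PROOF. The functions $\phi_j(\lambda)=(2\pi n)^{-1/2}\sum_{t=1}^ne^{it(\lambda_j-\lambda)}$, $|j|\le m$, are orthonormal on $[-\pi,\pi]$. Summing the geometric series gives

$$|\phi_j(\lambda)|\le\frac{Cn^{1/2}}{1+n|\lambda-\lambda_j|},\qquad|\lambda|\le\pi. \tag{14}$$

If $\sum|b_j|^2=1$, then

$$E\Big|\sum b_jw_j\Big|^2-G_0=\int_{-\pi}^{\pi}(f_u-G_0)\Big|\sum b_j\phi_j\Big|^2d\lambda . \tag{15}$$

For fixed $\delta>0$, the range $|\lambda|\le\delta$ contributes at most $\sup_{0<|\lambda|\le\delta}|f_u-G_0|$ in absolute value. Once $2\lambda_m\le\delta$, the rest contributes at most $Cm/(n\delta^2)$, by (14), the Cauchy–Schwarz inequality and the integrability of $f_u$. Letting $n\to\infty$ and then $\delta\to0$ proves (a).

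The moment in (b) equals $\int f_u|\sum_{t=1}^ke^{it\lambda}|^2d\lambda$. A fixed neighborhood of zero on which $f_u$ is bounded contributes $O(k)$, and its complement contributes $O(1)$.

For (c), use (15) with a single term. The range $|\lambda|\le2\lambda_m$ contributes $O(\lambda_m^\beta)$. Elsewhere $|\phi_j|^2\le C/(n\lambda^2)$. Since $f_u$ is integrable and bounded near zero, this range contributes $O(1/(n\lambda_m))=O(1/m)$. $\square$

**LEMMA 4.2.** *For $s>0$, $|\theta|<1$ and $1\le j\le m$, define*

$$\xi(s)=\frac1{\sqrt{2\pi n}}\sum_{t=1}^n\frac{u_t}{(1+s)^{n+1-t}},\qquad r_j(\theta)=z_j\frac{\sin\pi\theta}{\pi}\int_0^\infty\Big(\frac s{a_j}\Big)^\theta\frac{\xi(s)}{s+a_j}\,ds .$$

*Then:*

(a) $w_j(\theta)=a_j^\theta\{w_j+r_j(\theta)\}$;

(b) $\|\xi(s)\|_2\le C(1+ns)^{-1/2}$;

(c) *on $\Theta=[-\frac23,\frac13]$, $r_j$ may be differentiated three times under the integral sign, and*

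$$\rho_j=\max_{0\le k\le3}\sup_{\theta\in\Theta}|r_j^{(k)}(\theta)|\quad\text{satisfies}\quad\|\rho_j\|_2\le Cj^{-1/4}.$$

PROOF. (a) The case $\theta=0$ is trivial. Otherwise, for $k\ge1$, the beta integral and the reflection formula give

$$\pi_k(\theta)=\frac{\Gamma(k-\theta)}{\Gamma(-\theta)\,k!}=-\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^\theta\,ds}{(1+s)^{k+1}} .$$

Multiply by $z^k$, where $|z|<1$, and sum the geometric series over $k>l\ge0$. This yields

$$\sum_{k=0}^l\pi_k(\theta)z^k=(1-z)^\theta+z^{l+1}\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^\theta\,ds}{(1+s)^{l+1}(s+1-z)} .$$

Since $|s+1-z|\ge\max(s,|1-z|)$, dominated convergence extends the identity to $z=z_j$. Insert it, with $l=n-t$, into

$$w_j(\theta)=(2\pi n)^{-1/2}\sum_{t=1}^nu_tz_j^t\sum_{k=0}^{n-t}\pi_k(\theta)z_j^k$$

and use $z_j^n=1$.

(b) Let $S_l=\sum_{k=1}^lu_{n+1-k}$ and $p_l=s(1+s)^{-l-1}$. The $p_l$, $l\ge0$, form a geometric distribution with mean $1/s$ and tails $\sum_{l\ge k}p_l=(1+s)^{-k}$. Hence

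$$\sqrt{2\pi n}\,\xi(s)=\sum_{l\ge0}p_lS_{\min(l,n)} .$$

By Lemma 4.1(b) and the inequalities of Minkowski and Jensen, the right side has $L^2$ norm at most $C\min(n,1/s)^{1/2}$.

(c) Substitute $s=|a_j|v$. The $\theta$-derivatives of $\sin(\pi\theta)(s/a_j)^\theta$ of orders $0,\ldots,3$ are bounded by $Cv^\theta(1+|\log v|)^3$. By (4), $ds/|s+a_j|\le dv/\max(1,v)$. Moreover, $v^\theta/\max(1,v)\le v^{-2/3}$ for all $v>0$ and $\theta\in\Theta$. Thus

$$\rho_j\le C\int_0^\infty v^{-2/3}(1+|\log v|)^3\,|\xi(|a_j|v)|\,dv .$$

For each sample, $(1+s)\xi(s)$ is bounded, so this integral is finite. That justifies the differentiation. Finally, Minkowski's inequality, part (b) and (4) give

$$\|\rho_j\|_2\le C\int_0^\infty\frac{(1+|\log v|)^3}{v^{2/3}(1+jv)^{1/2}}\,dv\le Cj^{-1/3}(1+\log j)^3\le Cj^{-1/4},$$

where the middle step uses $jv$ as the variable of integration. $\square$

The next lemma uses two standard facts about a martingale difference array $D_{nt}$ with finitely many terms in each row.

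- If $\sum_tE(D_{nt}^2\mid F_{t-1})\xrightarrow{p}\sigma^2$, a positive constant, and $\sum_tED_{nt}^4\to0$, then $\sum_tD_{nt}\xrightarrow{d}N(0,\sigma^2)$ ([9], Corollary 3.1 and the remarks following it).
- Burkholder's inequality gives $E(\sum_tD_{nt})^4\le CE(\sum_tD_{nt}^2)^2$ with an absolute constant $C$ ([9], Theorem 2.10).

**LEMMA 4.3.** *Let $\varepsilon=(\varepsilon_{-N},\ldots,\varepsilon_n)^\top$ with $N=N_n$. Let $A=A_n$ be a nonrandom real symmetric matrix, and put $Q=\varepsilon^\top A\varepsilon-\operatorname{tr}A$.*

(a) *If $\|A\|_F\to0$ and $\sum_t|A_{tt}|=O(1)$, then $Q\xrightarrow{p}0$.*

(b) *If Assumption 2′ holds, $\|A\|\to0$, $\sum_tA_{tt}^2\to0$ and $2\|A\|_F^2\to\sigma^2\in(0,\infty)$, then $Q\xrightarrow{d}N(0,\sigma^2)$.*

PROOF. Let $T$ be the strictly lower triangular part of $A$, and let $\eta=T\varepsilon$. Then $\eta_t$ is $F_{t-1}$-measurable and

$$Q=\sum_tA_{tt}(\varepsilon_t^2-1)+\sum_t2\eta_t\varepsilon_t . \tag{16}$$

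(a) The second sum has variance $4\|T\|_F^2\to0$. In the first, split $\varepsilon_t^2$ according to whether it exceeds $M$, and center each part conditionally on $F_{t-1}$. The $L^1$ norm of this sum is then at most

$$M\|A\|_F+2\Big(\sum_t|A_{tt}|\Big)\sup_tE\big(\varepsilon_t^2\,1\{\varepsilon_t^2>M\}\big).$$

Let $n\to\infty$ and then $M\to\infty$.

(b) The first sum in (16) has variance at most $\mu_4\sum_tA_{tt}^2\to0$. The conditional variances of the terms in the second sum add up to $4\varepsilon^\top T^\top T\varepsilon$, whose mean is $4\|T\|_F^2\to\sigma^2$.

The matrix $T^\top(A-T)$ is strictly upper triangular. So the symmetric matrix $T^\top T$ agrees with $T^\top A$ on and below the diagonal, and

$$\|T^\top T\|_F^2\le2\|T^\top A\|_F^2\le2\|T\|_F^2\|A\|^2\to0 .$$

(This is an elementary instance of the classical bounds for triangular truncation; see [7].) The diagonal of $T^\top T$ is nonnegative with bounded sum. Part (a) therefore gives $4\varepsilon^\top T^\top T\varepsilon\xrightarrow{p}\sigma^2$.

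Finally, each row of $A$ has norm at most $\|A\|$. The inequalities of Burkholder and Minkowski give

$$\sum_tE(\eta_t\varepsilon_t)^4\le\mu_4\sum_tE\eta_t^4\le C\sum_t\Big(\sum_sA_{ts}^2\Big)^2\le C\|A\|^2\|A\|_F^2\to0 .$$

The martingale central limit theorem now applies. $\square$

**LEMMA 4.4.** (a) *If nonrandom real weights $\omega_j=\omega_{nj}$ satisfy $\max_j|\omega_j|\to0$ and $\sum_1^m|\omega_j|=O(1)$, then*

$$\sum_{j=1}^m\omega_j(|w_j|^2-G_0)\xrightarrow{p}0 .$$

(b) *Under Assumptions 1′–3′, $m^{-1/2}\sum_1^m\nu_j|w_j|^2\xrightarrow{d}N(0,G_0^2)$.*

PROOF. In case (b), put $\omega_j=m^{-1/2}\nu_j$. In both cases $\max_j|\omega_j|\to0$. Let

$$W=(\operatorname{Re}w_1,\operatorname{Im}w_1,\ldots,\operatorname{Re}w_m,\operatorname{Im}w_m)^\top,\qquad\Omega=\operatorname{diag}(\omega_1,\omega_1,\ldots,\omega_m,\omega_m).$$

The vector $W$ is an $L^2$-convergent linear series in $\varepsilon_t$, $t\le n$. Let $B\varepsilon$ be its truncation to $t\ge-N$, with $N$ so large that $E\|W-B\varepsilon\|^2\le n^{-2}$. Put $A=B^\top\Omega B$. Since $E\|W\|^2=O(m)$, we have $E|W^\top\Omega W-\varepsilon^\top A\varepsilon|\le Cm^{1/2}/n$. Hence

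$$\sum_{j=1}^m\omega_j(|w_j|^2-E|w_j|^2)=\varepsilon^\top A\varepsilon-\operatorname{tr}A+o_p(1). \tag{17}$$

For real $y$, we have $y^\top W=\sum_{1\le|j|\le m} b_jw_j$ with $b_{\pm j}=(y_{2j-1}\mp iy_{2j})/2$. Lemma 4.1(a) therefore gives $\|BB^\top-\frac12G_0\,\mathrm{Id}\|\to0$. Since $\|A\|_F^2=\operatorname{tr}\{(\Omega BB^\top)^2\}$, we obtain

$$2\|A\|_F^2=(G_0^2+o(1))\sum_j\omega_j^2,\qquad\|A\|\le C\max_j|\omega_j|,\qquad\sum_t|A_{tt}|\le C\sum_j|\omega_j| . \tag{18}$$

In case (a), $\sum\omega_j^2\to0$, so (17) tends to zero in probability by Lemma 4.3(a). Also $E|w_j|^2\to G_0$ uniformly in $j$, by Lemma 4.1(a). This proves (a).

In case (b), $\sum\omega_j=0$, $\sum\omega_j^2\to1$ and $\sum|\omega_j|=O(m^{1/2})$. By Lemma 4.1(c),

$$\sum_j\omega_jE|w_j|^2=O(m^{1/2}\lambda_m^\beta+m^{-1/2})\to0 .$$

In view of (17), (18) and Lemma 4.3(b), it remains to check that $\sum_tA_{tt}^2\to0$. Let $c(\lambda)=\sum c_ke^{ik\lambda}$, as an $L^2$ limit. The entries of $B$ are the real and imaginary parts of

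$$E(w_j\varepsilon_t)=\frac1{2\pi}\int_{-\pi}^\pi c(\lambda)e^{it\lambda}\phi_j(\lambda)\,d\lambda .$$

Since $|c|^2=2\pi f_u$ a.e., $c$ is integrable and essentially bounded near zero. By (14), these entries are uniformly $O(n^{-1/2}\log n)$. Hence $\max_t|A_{tt}|\le Cm^{1/2}n^{-1}(\log n)^2$. Together with (18) and $m^5/n^4\to0$, this gives

$$\sum_tA_{tt}^2\le Cmn^{-1}(\log n)^2\to0 .\qquad\square$$
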